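\documentclass[11pt,reqno]{amsart}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Damped wave equation with slowly decaying data]{The exact range of small data global existence for the nonlinear damped wave equation with slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

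\begin{abstract}
We determine the dimensions and powers for which small smooth data with $L^r$ decay produce global solutions of $\partial_t^2u-\Delta u+\partial_tu=|u|^p$. For all $n\ge1$ and $r\in[1,\infty)$ we prove global well-posedness when $p\ge1+2r/n$ (with strict inequality if $r=1$) and $n<2p+3+4/(p-1)$. The data need not be square integrable, and above the conformal power only the scaling-critical regularity is required. The last inequality always holds if $n\le10$. When it fails and $p$ is not an even integer, we construct smooth compactly supported data of arbitrarily small amplitude for which there is no solution in the scale-invariant Lebesgue class, even locally in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with real-valued solutions of
\begin{align}\label{eq}
\begin{cases}
\partial_t^2u-\Delta u+\partial_tu=\N(u),&(t,x)\in[0,\infty)\times\R^n,\\
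u(0,x)=\varepsilon u_0(x),\quad \partial_tu(0,x)=\varepsilon u_1(x),&x\in\R^n,
\end{cases}
\end{align}
where $n\ge1$, $\varepsilon>0$ and $\N$ behaves like a power of order $p>1$. Our aim is to decide, for every dimension, power and integrability exponent of the data, whether small smooth data generate a global solution.

Matsumura \cite{Ma} showed that linear damped waves decay like solutions of the heat equation. In accordance with this, Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} identified the Fujita exponent $1+\frac2n$ as the threshold between blow-up and small data global existence for compactly supported data. The existence result of \cite{TY} assumes $p\le\frac n{n-2}$ when $n\ge3$. Hayashi, Kaikina and Naumkin \cite{HKN} treated data in weighted Sobolev spaces contained in $L^1$.

For data that decay only like a function in $L^r$, the theory of the heat equation (Weissler \cite{We}) suggests the threshold $1+\frac{2r}n$. The first results in this direction are due to Nakao and Ono \cite{NO} for $r=2$, to Ikehata and Ohta \cite{IO} for $n\le6$, and to Narazaki and Nishihara \cite{NN} for $n\le3$. Ikeda, Inui and Wakasugi \cite[Theorem 1.2]{IIW} obtained global solutions in all dimensions for $r\in[1,2]$, with data in $H^s\times H^{s-1}$ that also lie in a weighted $L^2$ space contained in $L^r$. Ikeda, Inui, Okamoto and Wakasugi \cite[Theorems 1.4 and 1.5]{IIOW} replaced the weight by an $L^r$ condition, under a lower bound on $r$. For $n\ge2$ both papers require
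\[
[s]\le p,\qquad\text{and}\qquad p\le1+\frac2{n-2s}\quad\text{if }2s<n .
\]
For fixed $r\in(1,2]$, these conditions exclude the exponent $1+\frac{2r}n$ as soon as $n\ge\frac{4r}{r-1}$. Data in Sobolev spaces of negative order were studied for $n\le6$ by Chen and Reissig \cite{CR} and D'Abbicco \cite{DA}, and the energy-critical power by Inui \cite{In}. More recently, Ikeda, Inui and Wakasugi \cite{IIW2} formulated the conjecture that $1+\frac{2r}n$ is the critical exponent for $r>2$ as well, and proved global existence for $\N(u)=u^p$ with integer $p$.

In high dimensions the difficulty is that the scaling index
\[
s_c:=\frac n2-\frac2{p-1}
\]
can exceed the smoothness of $\N$. The same difficulty occurs without damping (Lindblad and Sogge \cite{LS}). For that equation, Shao and Wang \cite{SW} used the inhomogeneous Strichartz estimates of Foschi \cite{Fo} to cover all energy-supercritical powers for $n\le9$, under a smoothness condition which implies $s_c<p+1$. Pineau and Taylor \cite{PT} observed that a theorem of Bourdaud and Meyer \cite{BM} and Oswald \cite{Os} allows one to place almost $p+\frac12$ derivatives on the nonlinearity in $L^2$. They deduced sharp upper limits on $s$ for $H^s$ well-posedness of heat and Schr\"odinger equations, and pointed out that their ideas also apply to wave equations. Since the wave operator gains one derivative, this suggests the number $p+\frac32$.

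We show that $s_c<p+\frac32$ is the exact condition for \eqref{eq}. Under this condition small data global existence holds for all $n$ and $r$, in the range predicted by the heat equation. Without it, the singularities that $|u|^p$ creates on the zero set of $u$ can focus and destroy the solution. Thus the picture suggested by the heat equation is correct for $n\le10$, and it fails for certain powers in every dimension $n\ge11$.

\subsection{Main results}

Let $\Gamma$ be a strip $[0,T)\times\R^n$ or a cone $\{0\le t<R-|x-x_0|\}$. A weak solution of \eqref{eq} on $\Gamma$ is a function $u\in L^p_\loc(\Gamma)$ such that
\[
\iint u\,(\partial_t^2-\Delta-\partial_t)\psi
=\iint\N(u)\psi+\varepsilon\langle u_0+u_1,\psi(0)\rangle-\varepsilon\langle u_0,\partial_t\psi(0)\rangle
\]
for every smooth $\psi$ with compact support in $\Gamma$. Compact subsets of $\Gamma$ may meet $\{t=0\}$. We assume that $\N\in C(\R)\cap C^{[p]+2}(\R\setminus\{0\})$ and
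\begin{align}\label{N}
|\N^{(l)}(u)|\lesssim|u|^{p-l}\qquad(u\ne0,\ 0\le l\le[p]+2).
\end{align}
Examples are $\pm|u|^p$ and $\pm|u|^{p-1}u$. Put
\[
s:=\max\Big\{s_c,\frac12\Big\},\qquad
b:=\max\Big\{\frac{2(n+1)}{n-1},\frac{(p-1)(n+1)}2\Big\}\quad(n\ge2),\qquad b:=2p\quad(n=1).
\]
We shall see that weak solutions in $L^b_\loc$ are unique. If $s_c\ge\frac12$, then $L^b$ is the space-time Lebesgue space that is invariant under the scaling of the wave equation.

Fix $0\le\varphi\in C_0^\infty(\R^n)$ such that the translates $\varphi_z=\varphi(\cdot-z)$, $z\in\mathbb Z^n$, form a partition of unity, and let $\G(t)=e^{t\Delta}$. Given $1\le r\le q<\infty$, we measure the data by
\begin{align*}
d_z&:=\|\varphi_zu_0\|_{H^s}+\|\varphi_zu_1\|_{H^{s-1}},\\
\|(u_0,u_1)\|_\E&:=\|(d_z)_z\|_{\ell^q}
+\sup_{t\ge1}t^{\frac n2(\frac1r-\frac1q)}\big(\|\G(t)u_0\|_{L^q}+\|\G(t)u_1\|_{L^q}\big).
\end{align*}

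\begin{theorem}[Global well-posedness for small data]\label{thm1}
Let $n\ge1$, $r\in[1,\infty)$ and
\begin{align}\label{fujita}
p\ge1+\frac{2r}n,\qquad\text{with strict inequality if }r=1 .
\end{align}
Assume \eqref{N}, and assume either that
\begin{align}\label{cond}
s_c<p+\frac32,\qquad\text{that is,}\qquad n<2p+3+\frac4{p-1},
\end{align}
or that $\N(u)=cu^p$ with $p$ an integer. Take $q$ with $\max\{p,r\}\le q\le pr$, where $q<pr$ if $p=1+\frac{2r}n$. Then there is $\varepsilon_0>0$ such that, whenever $\varepsilon\|(u_0,u_1)\|_\E\le\varepsilon_0$, the problem \eqref{eq} has a global weak solution
\[
u\in L^b_\loc([0,\infty)\times\R^n)\cap C([0,\infty);H^{1/2}_\loc(\R^n)).
\]
It is unique in $L^b_\loc$, and for $q\le m\le\infty$ it satisfies
\begin{align}\label{decay}
\big\|\big(\|\varphi_zu(t)\|_{H^{1/2}}\big)_z\big\|_{\ell^m}
\lesssim\varepsilon\|(u_0,u_1)\|_\E\,\jb t^{-\frac n2(\frac1r-\frac1m)} .
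\end{align}
The solution depends on the data in a Lipschitz way, in the weighted norm defined by \eqref{decay}.
\end{theorem}

\begin{remark}\label{rem1}
\textup{(i)} By Young's inequality, $\|(u_0,u_1)\|_\E$ is finite if $(d_z)\in\ell^r$. This includes smooth data with all derivatives in $L^r$. If $1<r<q$, it suffices that $(d_z)$ lie in weak $\ell^r$. This allows data with the borderline decay $\jb x^{-n/r}$.

\textup{(ii)} Suppose that $np(p-1)>4$. Then the theorem applies with $r_c:=n(p-1)/2$ in place of $r$ and with some $q\ge2$. Hence it gives global solutions for small data in $(H^s\cap L^r)\times(H^{s-1}\cap L^r)$, for every $r\in[1,r_c]$. This contains the existence statements of \cite[Theorem 1.2]{IIW} and \cite[Theorems 1.4 and 1.5]{IIOW} whenever their Sobolev index is at least $\frac12$.

\textup{(iii)} If $np(p-1)\le4$, we require decay of the local $H^{1/2}$ norms, whereas \cite{IIW,IIOW} require decay of weaker norms and more global regularity for large $p$. The classes of data are then not comparable in general. We do not treat regularity below $\frac12$, and we do not assert persistence of the $H^s$ regularity.
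\end{remark}

The minimum of $2p+3+\frac4{p-1}$ over $p>1$ is $5+4\sqrt2\approx10.66$. So \eqref{cond} is no restriction if $n\le10$. If $n\ge11$, it fails exactly when
\[
p_-\le p\le p_+,\qquad p_\pm:=\frac{n-1\pm\sqrt{(n-5)^2-32}}4 .
\]
For instance, $[p_-,p_+]=[2,3]$ when $n=11$. The next two theorems show that this gap is really there.

\begin{theorem}[Nonexistence for smooth data]\label{thm2}
Let $\N(u)=\pm|u|^p$, where $p$ is not an even integer and $s_c\ge p+\frac32$. There exist $u_0,u_1\in C_0^\infty(\R^n)$ such that, for every rational $\varepsilon>0$ and every $T>0$, the problem \eqref{eq} has no weak solution in $L^b_\loc([0,T)\times\R^n)$. In particular it has no locally bounded solution.
\end{theorem}

\begin{theorem}[Nonexistence of radial weak solutions]\label{thm3}
In the setting of Theorem \ref{thm2}, suppose that $s_c>p+\frac32$. For all $T>0$ and $k\in\mathbb N$ there are radial data in $C_0^\infty(\{|x|<2T\})$, with arbitrarily small $C^k$ norm, for which \eqref{eq} with $\varepsilon=1$ has no radial weak solution on $[0,2T)\times\R^n$.
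\end{theorem}

Combining these results with the known blow-up results for small powers, we obtain a complete classification.

\begin{corollary}[The range of small data global existence]\label{cor}
Let $\N(u)=|u|^p$, $n\ge1$, $p>1$ and $r\in[1,\infty)$. The following are equivalent.

\textup{(a)} For every pair of smooth functions $u_0,u_1$ with all derivatives in $L^r$, the problem \eqref{eq} has a global weak solution in $L^b_\loc$ for all sufficiently small $\varepsilon$.

\textup{(b)} Condition \eqref{fujita} holds, and either \eqref{cond} holds or $p$ is an even integer.
\end{corollary}

\begin{remark}
\textup{(i)} The ill-posedness results of \cite{PT} show that solutions leave a given Sobolev space. In Theorems \ref{thm2} and \ref{thm3} no differentiability of the solution is assumed.

\textup{(ii)} Two questions are left open. We do not know whether Theorem \ref{thm2} has an analogue for $\pm|u|^{p-1}u$, since our proof uses the sign of $\N$. Nor do we exclude weak solutions outside $L^b_\loc$, except in the situation of Theorem \ref{thm3}.
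\end{remark}

Table 1 displays the classification.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
&\eqref{fujita} fails&\eqref{fujita} holds, $p\notin[p_-,p_+]\setminus2\mathbb N$&$p\in[p_-,p_+]\setminus2\mathbb N$\\ \hline\hline
$n\le10$&blow-up&global existence&does not occur\\ \hline
$n\ge11$&blow-up&global existence&no local solution for some data\\ \hline
\end{tabular}
\medskip
\caption{Small smooth data in $L^r$, for $\N(u)=|u|^p$.}
\end{table}

To prove Theorem \ref{thm1}, we separate regularity from decay. We take Strichartz norms on unit space-time cubes and sum them in $\ell^q$. By finite speed of propagation, these local norms obey a discrete heat-type inequality, which we close in time-weighted norms as in \cite{We}. On each cube we combine Foschi's estimates, following \cite{SW}, with a composition estimate based on the Bourdaud--Meyer theorem, following the idea of \cite{PT}. To reach the whole range \eqref{cond}, we push the Strichartz exponents to the edge of Foschi's range, and we prove the composition estimate without an $L^\infty$ norm and without loss of derivatives.

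For Theorems \ref{thm2} and \ref{thm3}, we construct smooth data whose solution vanishes to first order along a piece of an incoming light cone. The source $|u|^p$ then emits a wave with a singularity of order $p+1$ across the cone. Its size at distance $\rho$ from the vertex is $\rho^{p+1-\frac{n-1}2}$, to be compared with the critical size $\rho^{-\frac2{p-1}}$. We show that a solution cannot survive up to the vertex. The sign of $|u|^p$ prevents later interactions from cancelling the singularity.

Section 2 contains the proof of Theorem \ref{thm1}. The nonexistence results and Corollary \ref{cor} are proved in Section 3, and the composition estimate is proved in the Appendix.

\subsection{Notations}

We write $\jb x=(1+|x|^2)^{1/2}$. The integer part of $p$ is $[p]$, and its H\"older conjugate is $p'$. Fix a radial $\chi\in C_0^\infty(\R^n)$ with $\chi=1$ on $\{|\xi|\le1\}$ and $\chi=0$ on $\{|\xi|\ge2\}$. Let $P_0$ and $P_j$, $j\ge1$, be the Fourier multipliers with symbols $\chi(\xi)$ and $\chi(2^{-j}\xi)-\chi(2^{1-j}\xi)$. The spaces $B^\sigma_{\beta,b}$ are the inhomogeneous Besov spaces, and we refer to \cite{RS} for their standard properties.

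Let $\D(t)$ be the multiplier with symbol $e^{-t/2}L(t,\xi)$, where
\[
L(t,\xi)=\frac{\sin(t\omega(\xi))}{\omega(\xi)},\qquad\omega(\xi)=\sqrt{|\xi|^2-\tfrac14}.
\]
The function $L$ is entire in $|\xi|^2$, and the kernel of $\D(t)$ is supported in $\{|x|\le t\}$. Put
\[
u^L(t)=(\partial_t+1)\D(t)u_0+\D(t)u_1,\qquad\J F(t)=\int_0^t\D(t-\tau)F(\tau)\,d\tau .
\]
Distributional solutions of the linear problem are unique. Hence $u$ is a weak solution on $\Gamma$ if and only if $u=\varepsilon u^L+\J\N(u)$ on $\Gamma$.

The exponents $b_0,a_0,\kappa$ are listed in Table 2. They satisfy $\frac1{a_0}=\frac1{b_0}+\frac1\kappa$ and $b=\max\{b_0,(p-1)\kappa\}$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|}\hline
&$b_0$&$a_0$&$\kappa$\\ \hline
$n\ge2$&$2(n+1)/(n-1)$&$b_0'$&$(n+1)/2$\\ \hline
$n=1$&$2p$&$2$&$2p/(p-1)$\\ \hline
\end{tabular}
\medskip
\caption{Auxiliary exponents.}
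\end{table}

For a unit interval $I$ let
\[
X_0(I)=L^{b_0}(I\times\R^n)\cap C(I;H^{1/2}),\qquad Y_0(I)=L^{a_0}(I\times\R^n).
\]
If $b=b_0$, we put $X=X_0$ and $Y=Y_0$. If $b>b_0$, then $n\ge2$ and $s=s_c=\frac n2-\frac{n+1}b$. In this case we choose
\begin{align}\label{vs}
0<\varsigma<\varsigma_*:=\min\Big\{\frac1{(n-1)b},\ \frac1{b_0}-\frac1b\Big\}
\end{align}
and define
\begin{gather*}
\frac1\beta=\frac1{b_0}-\varsigma,\qquad\frac1\gamma=\frac1{a_0}-\varsigma,\qquad\sigma=n\Big(\frac1\beta-\frac1b\Big)>0,\\
X(I)=L^b(I;B^\sigma_{\beta,b}),\qquad Y(I)=L^{b/p}(I;B^\sigma_{\gamma,b}).
\end{gather*}
Note that
\begin{align}\label{holder}
\frac1\gamma-\frac1\beta=\frac pb-\frac1b=\frac2{n+1},\qquad
\sigma-\frac1\gamma=\frac{n-3}2-\frac nb-(n-1)\varsigma .
\end{align}
The last quantity equals $s_c-\frac32$ at $\varsigma=\frac1{(n-1)b}$, and it is negative at $\varsigma=\frac1{b_0}-\frac1b$. Therefore, when \eqref{cond} holds, we can and do take $\varsigma$ so close to $\varsigma_*$ that
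\begin{align}\label{sigma}
\sigma<p+\frac1\gamma .
\end{align}
By the embedding $B^\sigma_{\beta,b}\subset L^b$, we have $X(I)\subset L^b(I\times\R^n)$ in all cases.

Finally, let $I_k=[k,k+1]$ for $k=0,1,2,\dots$. For any of these spaces $Z$, or for $Z=L^b$, put
\begin{gather*}
[u]_{Z,m}(k)=\big\|\big(\|\varphi_zu\|_{Z(I_k)}\big)_z\big\|_{\ell^m},\\
\tn u_Z=\sup_k\max_{m\in\{q,\infty\}}\jb k^{\frac n2(\frac1r-\frac1m)}[u]_{Z,m}(k),\qquad
\tn F^*_Z=\sup_k\max_{m\in\{q/p,\infty\}}\jb k^{\frac n2(\frac pr-\frac1m)}[F]_{Z,m}(k).
\end{gather*}
By H\"older's inequality, these norms also control all intermediate values of $m$.

\section{Global existence of solutions}

\subsection{Preliminary estimates}

In this subsection $(Z,Z_*)$ stands for either $(X,Y)$ or $(X_0,Y_0)$. We fix a large number $M$, depending only on $n$, and put
\[
E(t,x)=\jb t^{-n/2}\big\langle x/\jb t^{1/2}\big\rangle^{-M}.
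\]
The first lemma is a variant of the low frequency bound in \cite[Proposition 2.1]{IIOW}.

\begin{lemma}\label{low}
Let $i\in\{0,1\}$ and $0\le\theta\le\frac1{16}$. The kernel of $P_0e^{-\theta t\Delta}\partial_t^i\D(t)$ and each of its $x$-derivatives is $O(E(t,x))$, uniformly in $\theta$.
\end{lemma}

\begin{proof}
For $|\xi|\le\frac14$ we have
\[
e^{-t/2}L=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-},\qquad\lambda_\pm=-\tfrac12\pm\sqrt{\tfrac14-|\xi|^2}.
\]
Here $\lambda_\pm$ are smooth, $\lambda_+\le-|\xi|^2$, $\nabla\lambda_+=O(|\xi|)$ and $\lambda_-\le-\frac12$. For $\frac14\le|\xi|\le2$, each derivative of $e^{-t/2}L$ is $O(\jb t^Ce^{-t\min\{|\xi|^2,1/2\}})$. Hence the $\xi$-derivatives of order $N$ of the symbol in question are $O(\jb t^{N/2}e^{-ct|\xi|^2})$ on $\{|\xi|\le2\}$, for some $c>0$. The same is true after multiplication by a monomial in $\xi$. Integration by parts in the Fourier inversion formula gives the claim.
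\end{proof}

For high frequencies we use the following results.

\begin{proposition}[Keel and Tao \cite{KT}, Foschi {\cite[Theorem 1.4]{Fo}}]\label{str}
Let $n\ge2$. Suppose that the operators $S(t)$ are uniformly bounded on $L^2(\R^n)$ and that $\|S(t)S(\tau)^*\|_{L^1\to L^\infty}\lesssim\jb{t-\tau}^{-\frac{n-1}2}$. Let $1<q_1,q_2<\infty$ and $2<r_1,r_2<\infty$.

\textup{(i)} If $q_1>2$ and $\frac2{q_1}\le(n-1)(\frac12-\frac1{r_1})$, then $\|S(t)f\|_{L^{q_1}L^{r_1}}\lesssim\|f\|_{L^2}$.

\textup{(ii)} Suppose that
\begin{gather*}
\frac1{q_1}+\frac1{q_2}=\frac{n-1}2\Big(1-\frac1{r_1}-\frac1{r_2}\Big)<1,\qquad
\frac1{q_i}<(n-1)\Big(\frac12-\frac1{r_i}\Big)\quad(i=1,2),\\
\frac{n-3}{r_1}\le\frac{n-1}{r_2},\qquad\frac{n-3}{r_2}\le\frac{n-1}{r_1}.
\end{gather*}
Then $\|\int_{\tau<t}S(t)S(\tau)^*F(\tau)\,d\tau\|_{L^{q_1}L^{r_1}}\lesssim\|F\|_{L^{q_2'}L^{r_2'}}$.
\end{proposition}

\begin{lemma}\label{high}
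If $k\ge l\ge0$ and $F$ is supported in $I_l\times\R^n$, then
\begin{align*}
\|(1-P_0)u^L\|_{Z(I_k)}&\lesssim e^{-k/2}\big(\|u_0\|_{H^s}+\|u_1\|_{H^{s-1}}\big),\\
\|(1-P_0)\J F\|_{Z(I_k)}&\lesssim e^{-(k-l)/2}\|F\|_{Z_*(I_l)} .
\end{align*}
\end{lemma}

\begin{proof}
The exponential factors come from the factor $e^{-t/2}$ in $\D(t)$, so it suffices to estimate $e^{\pm it\omega}$ on frequencies $|\xi|\ge1$. For $n=1$ we use Plancherel's theorem and the embedding $H^{1/2}\subset L^{2p}$.

Let $n\ge2$ and $j\ge1$. Rescaling the frequency $2^j$ to $1$ leads to the operator $S_j(t)$ with symbol $e^{\pm it\omega_j(|\xi|)}\tilde\chi(\xi)$. Here $\omega_j(\rho)=(\rho^2-4^{-j-1})^{1/2}$, and $\tilde\chi$ is a radial cutoff supported in $\{\frac13\le|\xi|\le3\}$ and equal to $1$ on $\{\frac12\le|\xi|\le2\}$. On its support $\omega_j'\ge1$, and all derivatives of $\omega_j$ are bounded uniformly in $j$. Write the kernel of $S_j(t)S_j(0)^*$ in polar coordinates. For $|x|\le|t|/2$, integrate by parts in the radial variable. For $|x|\ge|t|/2$, use the decay $\jb x^{-(n-1)/2}$ of the Fourier transform of the measure on the sphere. This verifies the hypotheses of Proposition \ref{str}, uniformly in $j$.

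Suppose that $b>b_0$, and take $(q_1,r_1,q_2,r_2)=(b,\beta,(b/p)',\gamma')$. Then
\[
\frac1{q_2}=\frac2{b_0}-\frac1b,\qquad
(n-1)\Big(\frac12-\frac1\beta\Big)=\frac2{b_0}+(n-1)\varsigma,\qquad
(n-1)\Big(\frac12-\frac1{\gamma'}\Big)=\frac2{b_0}-(n-1)\varsigma .
\]
Thus (i) applies, and both sides of the equality in (ii) are $\frac{n-1}{n+1}$. The remaining conditions of (ii) reduce to $(n-1)\varsigma<1/b$ and $(n-2)\varsigma\le1/b_0$, which follow from \eqref{vs}. Scaling back and using \eqref{holder}, we get
\begin{align*}
2^{j\sigma}\|e^{\pm it\omega}P_jf\|_{L^bL^\beta}&\lesssim2^{js_c}\|P_jf\|_{L^2},\\
\Big\|\int_{\tau<t}e^{\pm i(t-\tau)\omega}\omega^{-1}P_jF(\tau)\,d\tau\Big\|_{L^bL^\beta}&\lesssim\|P_jF\|_{L^{b/p}L^\gamma}.
\end{align*}
Multiply the second inequality by $2^{j\sigma}$, and take the $\ell^b$ norm in $j$ of both. Since $b\ge2$ and $b\ge b/p$, Minkowski's inequality gives the lemma for $(X,Y)$.

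For $(X_0,Y_0)$ take all four exponents equal to $b_0$. The same scaling gives the $L^{b_0}$ bounds for each $j$, with $2^{j/2}$ in the homogeneous estimate, and the dual of (i) gives the $C(I_k;H^{1/2})$ bound. These are summed by the Littlewood--Paley inequality, since $a_0\le2\le b_0$.
\end{proof}

We now combine the two frequency ranges.

\begin{lemma}\label{lin}
For $z\in\mathbb Z^n$ and $k\ge0$,
\begin{align}\label{disc}
\|\varphi_z\J F\|_{Z(I_k)}\lesssim\sum_{l=0}^k\sum_{y\in\mathbb Z^n}E(k-l,z-y)\,\|\varphi_yF\|_{Z_*(I_l)} .
\end{align}
Moreover, for $p,q,r$ as in Theorem \ref{thm1},
\begin{align}\label{glob}
\tn{\J F}_Z\lesssim\tn F^*_{Z_*},\qquad\tn{u^L}_Z\lesssim\|(u_0,u_1)\|_\E .
\end{align}
\end{lemma}

\begin{proof}
Let $w=\J(1_{I_l}\varphi_yF)$. By Lemma \ref{low} with $\theta=0$, the norm $\|\varphi_zP_0w\|_{Z(I_k)}$ is bounded by a constant times $E(k-l,z-y)\|\varphi_yF\|_{L^1(I_l\times\R^n)}$. The last norm is controlled by the $Z_*(I_l)$ norm, because $\varphi_y$ has compact support. Lemma \ref{high} bounds $\varphi_z(1-P_0)w$. In addition, $\varphi_zw=0$ on $I_k$ unless $|z-y|\le k-l+C$, and in that range $e^{-(k-l)/2}\lesssim E(k-l,z-y)$. Summing over $y$ and $l$ gives \eqref{disc}.

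We have $\|E(k,\cdot)\|_{\ell^m}\lesssim\jb k^{-\frac n2(1-\frac1m)}$. Put
\[
\mu=\frac{n(p-1)}{2r}\ge1,\qquad\nu=\frac n2\Big(\frac pq-\frac1r\Big)\ge0 .
\]
By assumption $(\mu,\nu)\ne(1,0)$. Let $m\in\{q,\infty\}$. In \eqref{disc} we apply Young's inequality from $\ell^{q/p}$ to $\ell^m$ when $l\le k/2$, and from $\ell^m$ to $\ell^m$ when $l>k/2$. This gives
\begin{align*}
[\J F]_{Z,m}(k)
&\lesssim\Big(\jb k^{-\frac n2(\frac pq-\frac1m)}\sum_{l\le k/2}\jb l^{\nu-\mu}+\jb k^{1-\frac n2(\frac pr-\frac1m)}\Big)\tn F^*_{Z_*}\\
&\lesssim\jb k^{-\frac n2(\frac1r-\frac1m)}\tn F^*_{Z_*},
\end{align*}
because the sum over $l$ is $O(\jb k^\nu)$.

Next let $v_y$ be the linear solution with data $\varphi_y(u_0,u_1)$. Lemmas \ref{low} and \ref{high} give
\[
\|\varphi_zP_0v_y\|_{Z(I_k)}\lesssim E(k,z-y)d_y,\qquad\|\varphi_z(1-P_0)v_y\|_{Z(I_k)}\lesssim e^{-k/2}d_y .
\]
If $|z-y|>k+C$, then $\varphi_z(1-P_0)v_y=-\varphi_zP_0v_y$ on $I_k$. Therefore, by Young's inequality,
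\[
[(1-P_0)u^L]_{Z,m}(k)\lesssim\big(\jb k^ne^{-k/2}+\jb k^{-(M-n)/2}\big)\|(d_y)\|_{\ell^q},
\]
which suffices if $M\ge2n$. For $k<16$, the first of the two bounds also suffices for $P_0u^L$. For $k\ge16$ and $t\in I_k$, we factor out $\G(k/16)$ and apply Lemma \ref{low} with $\theta=k/(16t)$. We find
\[
\|\varphi_zP_0u^L\|_{Z(I_k)}\lesssim\int E(k,z-x)\big(|\G(\tfrac k{16})u_0|+|\G(\tfrac k{16})u_1|\big)(x)\,dx .
\]
The $\ell^m$ norm of the right-hand side is at most
\[
C\jb k^{-\frac n2(\frac1q-\frac1m)}\jb k^{-\frac n2(\frac1r-\frac1q)}\|(u_0,u_1)\|_\E .
\]
This proves \eqref{glob}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We begin with the nonlinear estimates.

\begin{lemma}\label{nl}
Under the assumptions of Theorem \ref{thm1},
\[
\tn{\N(u)}^*_Y\lesssim\tn u_X^p,\qquad
\tn{\N(u)-\N(v)}^*_{Y_0}\lesssim\big(\tn u_{L^b}+\tn v_{L^b}\big)^{p-1}\tn{u-v}_{X_0}.
\]
\end{lemma}

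\begin{proof}
By \eqref{N}, $|\N(u)-\N(v)|\lesssim(|u|+|v|)^{p-1}|u-v|$. Since $(p-1)\kappa\le b$, H\"older's inequality on a bounded set gives
\[
\|\varphi_z(\N(u)-\N(v))\|_{Y_0(I_k)}\lesssim\sum_{|y-z|\le C}\big(\|\varphi_yu\|_{L^b(I_k)}+\|\varphi_yv\|_{L^b(I_k)}\big)^{p-1}\|\varphi_z(u-v)\|_{X_0(I_k)} .
\]
We also claim that
\[
\|\varphi_z\N(u)\|_{Y(I_k)}\lesssim\sum_{|y-z|\le C}\|\varphi_yu\|^p_{X(I_k)} .
\]
If $b=b_0$, this is the previous bound with $v=0$. If $b>b_0$, write $\varphi_z\N(u)=\varphi_z\N(\sum_{|y-z|\le C}\varphi_yu)$ and apply Lemma \ref{comp} at each time. Its hypotheses hold by \eqref{holder} and \eqref{sigma}. The claim then follows from $B^\sigma_{\beta,b}\subset L^b$. Taking $\ell^{q/p}$ and $\ell^\infty$ norms in $z$ and using H\"older's inequality, we obtain the lemma.
\end{proof}

The next lemma requires neither \eqref{fujita} nor \eqref{cond}.

\begin{lemma}[Uniqueness]\label{uni}
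Let $\Gamma$ be a strip or a cone. Two weak solutions $u,v\in L^b_\loc(\Gamma)$ whose data agree on the base of $\Gamma$ coincide.
\end{lemma}

\begin{proof}
Let $K\subset\Gamma$ be a compact truncated backward cone with base in $\{t=0\}$, and put $w=u-v$. Then $\N(u)-\N(v)=\Phi w$ with $\Phi\in L^\kappa(K)$, and $w=\J(1_K\Phi w)$ on $K$. Suppose that $w=0$ on $K\cap\{t<t_1\}$. By \eqref{disc} for $(X_0,Y_0)$, for $t_2>t_1$ we have
\[
\|w\|_{L^{b_0}(K\cap\{t<t_2\})}\le C_K\|\Phi\|_{L^\kappa(K\cap\{t_1<t<t_2\})}\|w\|_{L^{b_0}(K\cap\{t<t_2\})} .
\]
If $t_2-t_1$ is small, independently of $t_1$, this forces $w=0$ up to time $t_2$. Finitely many steps give $w=0$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\delta=\varepsilon\|(u_0,u_1)\|_\E$, and define $u^{(0)}=0$ and $u^{(j+1)}=\varepsilon u^L+\J\N(u^{(j)})$. By Lemmas \ref{lin} and \ref{nl},
\[
\tn{u^{(j+1)}}_X\le C\delta+C\tn{u^{(j)}}_X^p .
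\]
Hence $\tn{u^{(j)}}_X\le2C\delta$ for all $j$ if $\delta$ is small. The same lemmas give $\tn{u^{(1)}}_{X_0}\lesssim\delta$ and
\[
\tn{u^{(j+1)}-u^{(j)}}_{X_0}\lesssim\delta^{p-1}\tn{u^{(j)}-u^{(j-1)}}_{X_0}.
\]
So for small $\delta$ the sequence converges in $\tn\cdot_{X_0}$ to a function $u$ with $\tn u_{X_0}\lesssim\delta$. This implies the continuity in time and \eqref{decay}. Fatou's lemma gives $\tn u_{L^b}\lesssim\delta$. The second estimate of Lemma \ref{nl} now allows us to pass to the limit, and we obtain $u=\varepsilon u^L+\J\N(u)$. Applied to two solutions, the same estimate gives the Lipschitz dependence on the data. Uniqueness is Lemma \ref{uni}.
\end{proof}

\section{Nonexistence of solutions}

Until Subsection \ref{last} we assume that $p$ is not an even integer and that
\[
\lambda:=s_c-\frac12=\frac{n-1}2-\frac2{p-1}\ge p+1 .
\]
Then $b=(p-1)(n+1)/2$. After replacing $u$ by $-u$ if necessary, we may take $\N(u)=|u|^p$. Both nonexistence theorems follow from the next statement.

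\begin{proposition}\label{main}
Let $T>0$, $k\in\mathbb N$ and $\Gamma_T=\{0\le t<2T-|x|\}$. There are radial data in $C_0^\infty(\{T/4<|x|<2T\})$, with arbitrarily small $C^k$ norm, for which \eqref{eq} with $\varepsilon=1$ has no radial weak solution in $L^b_\loc(\Gamma_T)$. If $\lambda>p+1$, it has no radial weak solution on $\Gamma_T$ at all.
\end{proposition}

For a radial function $u$, put $\rho=|x|$ and $U=e^{t/2}\rho^{(n-1)/2}u$. In $\rho>0$ the equation becomes
\begin{align}\label{rad}
\partial_t^2U-\partial_\rho^2U=F:=V(\rho)U+W(t,\rho)|U|^p,
\end{align}
where
\[
V=\frac14-\frac{(n-1)(n-3)}{4\rho^2},\qquad W=e^{-\frac{p-1}2t}\rho^{-\frac{(n-1)(p-1)}2}.
\]
We use characteristic coordinates $(a,y)$ defined by
\[
t=T-y+a,\qquad\rho=y+a .
\]
In these coordinates \eqref{rad} reads $\partial_a\partial_yU=-F$. The line $a=0$ is the incoming cone with vertex $(t,\rho)=(T,0)$, and $y$ is the radius along it. Constants in this section may depend on $T$.

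\subsection{Construction of the initial data}

\begin{lemma}\label{data}
There is $\ell\in(0,T/4]$ such that, for every $\delta\in(0,\frac13]$, equation \eqref{rad} has a $C^1$ solution $U$ on the triangle $\{t\ge0,\ T-2\ell+t\le\rho\le T-t\}$ with the following properties.

\textup{(i)} Its Cauchy data are smooth on $[T-2\ell,T]$, with $C^k$ norm $O(\delta)$ for each $k$, and $U>0$ at the point $(t,\rho)=(0,T)$.

\textup{(ii)} For $a=0$ and $T-\ell\le y\le T-\ell/2$, we have $U=0$ and $|\partial_aU|\ge\delta/2$.
\end{lemma}

\begin{proof}
Put $\xi=-a$ and $\zeta=T-y$. The triangle becomes $\{0\le\xi\le\zeta\le\ell\}$, and $\{t=0\}$ becomes the diagonal. We solve a Goursat problem on the square $[0,\ell]^2$, on which $|t|\le T$ and $T/2\le\rho\le T$. Let $K$ be a Lipschitz constant of $F$ with respect to $U\in[-1,1]$ in this range of $(t,\rho)$. Choose $\ell\le\min\{1,T/4\}$ with $K\ell\le\frac18$. Let
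\[
H(\zeta)=\exp\Big(-\frac1{\ell/2-\zeta}\Big)\quad(\zeta<\ell/2),\qquad H(\zeta)=0\quad(\zeta\ge\ell/2),
\]
and put $\Theta=H(\zeta)+\xi$. Consider the equation
\begin{align}\label{gour}
U(\xi,\zeta)=\delta\Theta-\int_0^\xi\int_0^\zeta F\,d\zeta'\,d\xi'
\end{align}
in the set of continuous functions with $|U-\delta\Theta|\le\delta\xi/2$. In this set $|U|\le3\delta$, so the integral is at most $3\delta\xi/8$ in absolute value. The right-hand side is a contraction in the uniform norm, because $K\ell^2\le\frac18$. We obtain a $C^1$ solution with
\[
\tfrac12\delta\Theta\le U\le\tfrac32\delta\Theta,\qquad\partial_\xi U\ge\tfrac12\delta .
\]
This proves (ii) and the positivity in (i).

We claim that for every $k\ge1$ the derivative $\partial_\zeta^kU$ is continuous on the square and
\begin{align}\label{tang}
|\partial_\zeta^kU|\le C_k\delta\big(|H^{(k)}(\zeta)|+\xi\big).
\end{align}
For $k=1$ this follows from
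\begin{align}\label{uz}
\partial_\zeta U=\delta H'-\int_0^\xi F\,d\xi' .
\end{align}
Assume the claim up to order $k$. Since $|H^{(j)}|\le C_{j,\theta}H^{1-\theta}$ for every $\theta\in(0,1)$, we have $|\partial_\zeta^jU|\lesssim\delta\Theta^{1-\frac1{2k}}$ for $j\le k$. For $\xi>0$ the function $U$ is positive. There the derivatives $\partial_\zeta^j(U^p)$, $j\le k$, are sums of terms
\[
cU^{p-l}\prod_{i=1}^l\partial_\zeta^{j_i}U=O\big(\delta^p\Theta^{p-\frac l{2k}}\big)=O(\delta),\qquad l\le k .
\]
Hence the $\zeta$-derivatives of $F$ up to order $k$ are continuous and $O(\delta)$ on $\{\xi>0\}$. We may therefore differentiate \eqref{uz} $k$ times under the integral sign, which gives \eqref{tang} for $k+1$.

Now let $\Omega$ be the part of the square where $\xi>0$ or $\zeta<\ell/2$. On compact subsets of $\Omega$ the ratio $U/\delta$ is bounded above and below. If $(\xi,\zeta)\in\Omega$, then $\{\xi\}\times[0,\zeta]\subset\Omega$. Thus the identity
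\[
\partial_\xi U=\delta-\int_0^\zeta F\,d\zeta'
\]
shows, by induction, that all $\partial_\xi^kU$ are continuous on $\Omega$ and $O(\delta)$ on its compact subsets. The mixed derivatives are obtained by induction from $\partial_\xi\partial_\zeta U=-F$. Since $\Omega$ contains the diagonal, (i) follows.
\end{proof}

Define $u_0=\rho^{-(n-1)/2}U|_{t=0}$ and $u_1=\rho^{-(n-1)/2}(\partial_tU-\frac12U)|_{t=0}$ for $T-2\ell\le\rho\le T$. Seeley's extension operator \cite{Se} is linear and bounded in every $C^k$ norm. Using it and a fixed cutoff, we extend $u_0,u_1$ to radial functions in $C_0^\infty(\{T/4<|x|<2T\})$ with $C^k$ norms $O(\delta)$. These are the data of Proposition \ref{main}.

We fix $\delta$ and argue by contradiction. From now on, $u$ is a radial weak solution on $\Gamma_T$ with these data, and either $u\in L^b_\loc(\Gamma_T)$ or $\lambda>p+1$. The letters $U$ and $F$ refer to this solution, and constants may depend on it.

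\subsection{Estimates near the vertex}

\begin{lemma}\label{size}
After a change on a null set, $U$ is continuous for $0\le t<3T/2$, $0<\rho<2T-t$, and it has property \textup{(ii)} of Lemma \ref{data}. Moreover, there are $y_1\in(T-\ell/2,T)$ and $\alpha_0\in(0,\frac18]$ with the following properties, in the coordinates $(a,y)$.

\textup{(i)} The function $U(\cdot,y_1)$ is smooth on $\{|a|\le\alpha_0y_1\}$.

\textup{(ii)} The nondecreasing function
\[
\mu(y):=\sup\big\{(y'+a)^{-\lambda}|U(a,y')|\ ;\ |a|\le\alpha_0y,\ -a<y'\le y\big\}
\]
is bounded on $(0,y_1]$, and $\mu(y)y^{\lambda-p-1}\to0$ as $y\to0$.

\textup{(iii)} For $0<y\le y_1$ and $|a|\le\alpha_0y$,
\begin{align}\label{trans}
\partial_aU(a,y)=-\int_{-a}^yF(a,y')\,dy',\qquad\int_{-a}^y|F(a,y')|\,dy'\lesssim\mu(y)y^{\lambda-1}.
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: averaged bounds.} Let $R_0=\min\{1,T/16\}$. We claim that there is a bounded nondecreasing function $\eta$ on $(0,R_0]$, with $\eta(R)R^{\lambda-p-1}\to0$ as $R\to0$, such that
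\begin{align}\label{mor}
R^{-2}\int_{t_0}^{t_0+R}\int_R^{2R}|u|^p\,d\rho\,dt\le\big(\eta(R)R^{-\frac2{p-1}}\big)^p\qquad(0\le t_0\le3T/2).
\end{align}
If $u\in L^b_\loc$, this follows from H\"older's inequality and $\frac{n+1}b=\frac2{p-1}$. In that case $\eta(R)\to0$, by absolute continuity of the integral of $|u|^b$.

If $\lambda>p+1$, a constant $\eta$ suffices, and we find one by the test function method (compare \cite{Zh}). Take $\psi=\psi_0(\frac{t-t_0}R,\frac xR)^N$ with an integer $N\ge2p'$. Here $\psi_0$ is a cutoff equal to $1$ on $[0,1]\times\{|x|\le2\}$ and supported in $[-1,2]\times\{|x|\le3\}$. The support of $\psi$ does not meet that of the data, and $|(\partial_t^2-\Delta-\partial_t)\psi|\lesssim R^{-2}\psi^{1/p}$. Thus
\[
\iint|u|^p\psi\lesssim R^{-2+\frac{n+1}{p'}}\Big(\iint|u|^p\psi\Big)^{1/p}.
\]
Hence $\iint|u|^p\psi\lesssim R^{n+1-2p'}$, which gives \eqref{mor}.

In terms of $U$ and $F$, \eqref{mor} yields
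\begin{align}\label{mor2}
\int_{t_0}^{t_0+R}\int_R^{2R}\big(R^{-2}|U|+|F|\big)\,d\rho\,dt\lesssim\eta(R)R^\lambda .
\end{align}

\textbf{Step 2: extension across the axis.} The integral of $R^{-2}|U|+|F|$ over $[0,3T/2]\times[R,2R]$ is $O(R^{\lambda-1})$, and $\lambda>2$. Hence $U$ and $F$ are integrable up to $\rho=0$. Extend them, and the data, by zero to $\rho\le0$. If we multiply a test function by a cutoff that passes from $0$ to $1$ on $R\le\rho\le2R$, the additional terms are $O(R^{\lambda-1})$. Letting $R\to0$, we see that $\partial_t^2U-\partial_\rho^2U=F$ holds weakly across $\rho=0$, with smooth Cauchy data.

So $U$ is given by d'Alembert's formula with a locally integrable source. It is therefore continuous, and it vanishes for $\rho\le0$. On the triangle of Lemma \ref{data}, it solves the same integral equation as the function constructed there. The two functions coincide by Gronwall's inequality.

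Near $(t,\rho)=(0,T)$ we have $U>0$, so $F$ is a smooth function of $(t,\rho,U)$ there. In a small triangle with base centered at that point, d'Alembert's formula improves $U\in C^j$ to $U\in C^{j+1}$ for every $j$. Thus (i) holds if $y_1$ is close to $T$ and $\alpha_0$ is small. We also require $\alpha_0y_1<T-y_1$. Then $0<t\le5T/4$ in the region
\[
\mathcal S=\{|a|\le\alpha_0y_1,\ -a<y\le y_1\}.
\]

\textbf{Step 3: pointwise bounds.} Take a point $(t,\rho)$ of $\mathcal S$ with $\rho\le R_0$. Integrate the equation over the characteristic square with vertices $(t,\pm\rho)$ and $(t\pm\rho,0)$. The function $U$ vanishes at three of these vertices. Hence, by \eqref{mor2},
\[
|U(t,\rho)|\le\frac12\int_0^\rho\int_{t-\rho}^{t+\rho}|F|\,dt'\,d\rho'
\lesssim\sum_{j\ge1}2^j\eta(\rho)(2^{-j}\rho)^\lambda\lesssim\eta(\rho)\rho^\lambda .
\]
Together with the continuity of $U$, this proves (ii). It follows that $W|U|^{p-1}\lesssim\rho^{-2}$ on $\mathcal S$, and hence $|F|\lesssim\rho^{-2}|U|\lesssim\rho^{\lambda-2}$ there. This gives the inequality in \eqref{trans}, and shows that $F$ is continuous across $\rho=0$. Since $U=0$ for $y\le-a$, the identity in \eqref{trans} follows by integrating $\partial_a\partial_yU=-F$ in $y$.
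\end{proof}

Next we expand $U$ across the cone $a=0$. For a function $g$ on $[-\alpha_0,\alpha_0]$ and $\theta\ge0$, let $\|g\|_\theta$ be the least $A$ for which there is a polynomial $P$ of degree less than $\theta$, with coefficients bounded by $A$, such that
\[
|g(\alpha)-P(\alpha)|\le A|\alpha|^\theta\qquad(|\alpha|\le\alpha_0).
\]
When $\theta=0$ we take $P=0$. The polynomial $P$ is unique. By Taylor's formula, $\|g\|_{\theta'}\lesssim\|g\|_\theta$ for $\theta'\le\theta$, and multiplication by a smooth function is bounded for $\|\cdot\|_\theta$. Moreover,
\begin{align}\label{pea}
\big\||g|^p\big\|_\theta\lesssim\|g\|_\theta^p\qquad(0\le\theta<p).
\end{align}
Indeed, if $\|g\|_\theta=1$, then $|g|^p=|P|^p+O(|\alpha|^\theta)$, and $|P|^p$ is bounded in the H\"older class of every order less than $p$.

Put $U_y(\alpha)=U(y\alpha,y)$, and define $F_y$, $V_y$ and $W_y$ in the same way. Then
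\begin{align}\label{Fy}
F_y=V_yU_y+|W_y^{1/p}U_y|^p .
\end{align}
The functions $y^2V_y$ and $(y^{2+\lambda(p-1)}W_y)^{1/p}$ are bounded in $C^\infty([-\alpha_0,\alpha_0])$, uniformly for $0<y\le y_1$.

\begin{lemma}\label{exp}
For $0\le\theta<p+1$ and $0<y\le y_1$,
\begin{align}\label{exp1}
\|U_y\|_\theta\lesssim\mu(y)y^\lambda,\qquad
\|V_yU_y\|_\theta+\|W_y^{1/p}U_y\|_\theta^p\lesssim\mu(y)y^{\lambda-2}.
\end{align}
\end{lemma}

\begin{proof}
The second bound follows from the first, since $\mu$ is bounded. The first holds for $\theta=0$ by the definition of $\mu$. As the norms are monotone in $\theta$, it is enough to pass from $\theta<p$ to $\theta+1$.

Assume \eqref{exp1} for some $\theta<p$. By \eqref{pea} and \eqref{Fy}, there are polynomials $Q_y(a)=\sum_{j<\theta}c_j(y)a^j$ with
\[
|c_j(y)|\lesssim\mu(y)y^{\lambda-2-j},\qquad
|F(a,y)-Q_y(a)|\lesssim\mu(y)y^{\lambda-2-\theta}|a|^\theta\quad(|a|\le\alpha_0y).
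\]
The $c_j$ are measurable, being limits of difference quotients. Since $\theta<p\le\lambda-1$, all these powers of $y$ are integrable at $0$. For $|a|\le\alpha_0y$, put $y_a=|a|/\alpha_0$. By \eqref{trans},
\begin{align*}
\Big|\partial_aU(a,y)+\int_0^yQ_{y'}(a)\,dy'\Big|
&\le\int_{y_a}^y|F-Q_{y'}|\,dy'+\int_0^{y_a}|Q_{y'}|\,dy'+\int_{-a}^{y_a}|F|\,dy'\\
&\lesssim\mu(y)\big(y^{\lambda-1-\theta}|a|^\theta+|a|^{\lambda-1}\big)
\lesssim\mu(y)y^{\lambda-1-\theta}|a|^\theta .
\end{align*}
The coefficient of $a^j$ in $\int_0^yQ_{y'}\,dy'$ is $O(\mu(y)y^{\lambda-1-j})$. Integrating in $a$, we obtain $\|U_y\|_{\theta+1}\lesssim\mu(y)y^\lambda$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}

Put $m=[p]+1$, and fix $\theta\in(p,m)$. Since $p$ is not an even integer, $|\alpha|^p$ is not a polynomial on $(-1,1)$. Hence there is $\vartheta\in C_0^\infty((-1,1))$ with
\[
\int\alpha^j\vartheta(\alpha)\,d\alpha=0\quad(0\le j\le[p]),\qquad\int|\alpha|^p\vartheta(\alpha)\,d\alpha=1 .
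\]
For a function $g$ on $[-h,h]$, define
\[
\Lambda_hg=h^{-p}\int g(h\alpha)\vartheta(\alpha)\,d\alpha .
\]
This functional detects the singularity $|\alpha|^p$. By the moment conditions,
\begin{align}\label{Lam}
|\Lambda_hg|\lesssim h^{\theta-p}\|g\|_\theta\qquad(0<h\le\alpha_0).
\end{align}
The next lemma is the point at which the sign of the nonlinearity is decisive.

\begin{lemma}\label{sign}
If $\|g\|_\theta<\infty$ and $0<h_0\le\alpha_0$, then
\[
\int_{h_0}^{\alpha_0}\Lambda_h(|g|^p)\,\frac{dh}h\ge1_{\{g(0)=0\}}\,|g'(0)|^p\log\frac{\alpha_0}{h_0}-C\|g\|_\theta^p ,
\]
where $C$ does not depend on $g$ or $h_0$.
\end{lemma}

\begin{proof}
Normalize so that $\|g\|_\theta=1$, and let $P=c_0+c_1\alpha+\cdots$ be the polynomial of $g$. Replacing $g$ by $P$ changes $\Lambda_h(|g|^p)$ by $O(h^{\theta-p})$. Let $C_0\ge1$ be a Lipschitz constant valid for all such $P$, and put $h_1=|c_0|/(2C_0)$.

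If $h\le h_1$, then $|P|$ is comparable to $|c_0|$ on $[-h,h]$. There the $m$-th derivative of $|P|^p$ is $O(|c_0|^{p-m})$, so
\[
\Lambda_h(|P|^p)=O\big((h/h_1)^{m-p}\big).
\]
If $h>h_1$, then $P(h\alpha)=O(h)$ and $P(h\alpha)-c_1h\alpha=O(h_1+h^2)$ for $|\alpha|\le1$, so
\[
\Lambda_h(|P|^p)=|c_1|^p+O(h_1/h+h).
\]
All the error terms have bounded integrals with respect to $dh/h$ over their respective ranges. The main term $|c_1|^p$ is nonnegative, and it is present for all $h$ when $c_0=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $0<h\le\alpha_0y_1$. We apply $\Lambda_h$, in the variable $a$, to the identity in \eqref{trans} with $y=y_1$. By Lemma \ref{size} (i), the left-hand side gives $O(h^{m-p})$. On the right-hand side we split the integral at $h/\alpha_0$, and use the inequality in \eqref{trans} for the lower part. Since $\Lambda_h(F(\cdot,y))=y^{-p}\Lambda_{h/y}F_y$, we find
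\[
\Big|\int_{h/\alpha_0}^{y_1}y^{-p}\Lambda_{h/y}F_y\,dy\Big|\lesssim h^{m-p}+\mu(h/\alpha_0)h^{\lambda-p-1}.
\]
Let $0<y_0<T-\ell$. Integrate this over $\alpha_0y_0\le h\le\alpha_0y_1$ with respect to $dh/h$, and use Fubini's theorem. We get
\begin{align}\label{up}
\int_{y_0}^{y_1}y^{-p}\int_{\alpha_0y_0/y}^{\alpha_0}\Lambda_hF_y\,\frac{dh}h\,dy
\lesssim1+\int_{y_0}^{y_1}\mu(y)y^{\lambda-p-1}\,\frac{dy}y .
\end{align}

We now estimate the inner integral from below, using \eqref{Fy}. We apply \eqref{Lam} to $V_yU_y$ and Lemma \ref{sign} to $W_y^{1/p}U_y$, and bound the errors by Lemma \ref{exp}. This gives
\[
y^{-p}\int_{\alpha_0y_0/y}^{\alpha_0}\Lambda_hF_y\,\frac{dh}h
\ge1_{\{U(0,y)=0\}}\,W_y(0)\,|\partial_aU(0,y)|^p\log\frac y{y_0}-C\mu(y)y^{\lambda-p-2}.
\]
The first term on the right is nonnegative for all $y\ge y_0$. For $T-\ell\le y\le T-\ell/2$ it is at least $c\log\frac{T-\ell}{y_0}$ with $c>0$, by property (ii) of Lemma \ref{data}. Inserting this in \eqref{up}, we conclude that
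\[
\log\frac1{y_0}\lesssim1+\int_{y_0}^{y_1}\mu(y)y^{\lambda-p-1}\,\frac{dy}y .
\]
By Lemma \ref{size} (ii), the right-hand side is $o(\log\frac1{y_0})$ as $y_0\to0$. This contradiction proves the proposition.
\end{proof}

\subsection{Proof of Theorems \ref{thm2} and \ref{thm3} and Corollary \ref{cor}}\label{last}

Theorem \ref{thm3} is contained in Proposition \ref{main}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose disjoint balls $B(x_j,2T_j)$ inside the unit ball, so that $T_j\to0$. Choose a sequence $(\varepsilon_j)$ of positive rationals that takes each positive rational value infinitely often. Let $f_j$ be a pair of data given by Proposition \ref{main} for $T=T_j$, with $\|f_j\|_{C^j}\le2^{-j}\varepsilon_j$. Then
\[
(u_0,u_1)=\sum_j\varepsilon_j^{-1}f_j(\cdot-x_j)
\]
is smooth and compactly supported.

Suppose that $u\in L^b_\loc([0,T)\times\R^n)$ is a weak solution for some rational $\varepsilon>0$. Pick $j$ with $\varepsilon_j=\varepsilon$ and $2T_j<T$. Then $u(t,x+x_j)$ is a weak solution on $\Gamma_{T_j}$ with data $f_j$. By Lemma \ref{uni} it is invariant under rotations, and hence radial. This contradicts Proposition \ref{main}.
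\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm1} and Remark \ref{rem1} (i) show that (b) implies (a).

Conversely, suppose that (b) fails. If \eqref{cond} fails and $p$ is not an even integer, then (a) fails by Theorem \ref{thm2}. If $r=1$ and $p=1+\frac2n$, there is no global weak solution for data in $C_0^\infty$ with positive integrals, by \cite{Zh}.

It remains to consider $p<1+\frac{2r}n$. Take $u_0=0$ and $u_1=\jb x^{-k}$ with $\frac nr<k<\frac2{p-1}$. We argue as in \cite[Proposition 4.1]{IIW}. Test a global weak solution against $\psi_0(t/R^2,x/R)^N$, where $R\ge1$ and $\psi_0$, $N$ are as in the proof of Lemma \ref{size}. By Young's inequality,
\[
\varepsilon R^{n-k}\lesssim\varepsilon\int_{|x|\le2R}u_1\,dx\lesssim R^{n+2-2p'}=R^{n-\frac2{p-1}} .
\]
This is impossible for large $R$.
\end{proof}

\appendix
\section{A composition estimate}

Estimates of the following kind with $L^\infty$ in place of $L^b$ can be found in \cite[Chapter 5]{RS}; see also \cite{PT}. We use the theorem of Bourdaud and Meyer \cite{BM} and Oswald \cite{Os} in the following form. For real-valued $g$,
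\begin{align}\label{BM}
\big\||g|\big\|_{B^\theta_{\nu,\nu}}\lesssim\|g\|_{B^\theta_{\nu,\nu}}\qquad\Big(1\le\nu<\infty,\ 0<\theta<1+\frac1\nu\Big).
\end{align}
It implies a fractional version of Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{gla}
Let $1<\nu<\infty$ and $1<\theta<1+\frac1\nu$. For smooth real-valued $g$,
\[
\big\|1_{\{g\ne0\}}|g|^{1-\theta}|\nabla g|^\theta\big\|_{L^\nu}\lesssim\|g\|_{B^\theta_{\nu,\nu}} .
\]
\end{lemma}

\begin{proof}
Let $w=|g|$. Fix $i$ and a point $x$ with $w(x)>0$ and $A:=|\partial_iw(x)|>0$. Put $d=2w(x)/A$. At one of the points $x\pm de_i$, the linear approximation of $w$ at $x$ takes the value $-Ad/2$. Since $w\ge0$, it follows that
\[
\frac{Ad}2\le\int_{-d}^d|\partial_iw(x+\tau e_i)-\partial_iw(x)|\,d\tau\lesssim d^\theta D_i(x),
\]
where the last step is H\"older's inequality and
\[
D_i(x)^\nu=\int_\R\frac{|\partial_iw(x+\tau e_i)-\partial_iw(x)|^\nu}{|\tau|^{1+(\theta-1)\nu}}\,d\tau .
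\]
Hence $w(x)^{1-\theta}A^\theta\lesssim D_i(x)$. By the characterization of Besov norms by differences, $\|D_i\|_{L^\nu}\lesssim\|w\|_{B^\theta_{\nu,\nu}}$. The lemma now follows from \eqref{BM}.
\end{proof}

\begin{lemma}\label{comp}
Let $1<\beta,\gamma,b<\infty$ satisfy $\frac1\gamma=\frac1\beta+\frac{p-1}b$. If $\N$ satisfies \eqref{N} and $0<\sigma<p+\frac1\gamma$, then for real-valued $f$,
\[
\|\N(f)\|_{B^\sigma_{\gamma,b}}\lesssim\|f\|_{L^b}^{p-1}\|f\|_{B^\sigma_{\beta,b}} .
\]
If $\N(u)=cu^p$ with $p$ an integer, this holds for every $\sigma>0$.
\end{lemma}

\begin{proof}
The last assertion follows by iterating the Leibniz rule in Besov spaces (see, for instance, the form used in \cite{IIW2}). For the first one, fix $\sigma_1$ with $\max\{\sigma,p\}<\sigma_1<p+\frac1\gamma$, and put $m=[p]+2>\sigma_1$. Let $\Delta_h^m$ denote the $m$-th difference with step $h$.

\textbf{Step 1: reduction to band-limited functions.} Let $j\ge0$, $\delta=2^{-j}$ and $g=\sum_{i\le j}P_if$. We shall prove that
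\begin{align}\label{band}
\sup_{|h|\le\delta}\|\Delta_h^m\N(g)\|_{L^\gamma}\lesssim\delta^{\sigma_1}\|g\|_{L^b}^{p-1}\|g\|_{B^{\sigma_1}_{\beta,1}} .
\end{align}
By H\"older's inequality, $\|\N(f)-\N(g)\|_{L^\gamma}\lesssim\|f\|_{L^b}^{p-1}\|f-g\|_{L^\beta}$. Together with \eqref{band}, this gives
\[
2^{j\sigma}\sup_{|h|\le2^{-j}}\|\Delta_h^m\N(f)\|_{L^\gamma}
\lesssim\|f\|_{L^b}^{p-1}\sum_{i\ge0}\min\big\{2^{(j-i)\sigma},2^{(i-j)(\sigma_1-\sigma)}\big\}\,2^{i\sigma}\|P_if\|_{L^\beta}.
\]
We take the $\ell^b$ norm in $j$ and add the bound $\|\N(f)\|_{L^\gamma}\lesssim\|f\|_{L^b}^{p-1}\|f\|_{L^\beta}$. This proves the lemma.

\textbf{Step 2: a pointwise bound.} Put
\[
A_k(x)=\delta^k\sup_{|y-x|\le m\delta}|\nabla^kg(y)|\quad(0\le k\le m),\qquad G=\sum_{k=0}^mA_k .
\]
The Fourier transform of $g$ is supported in $\{|\xi|\le2/\delta\}$. Therefore $\|A_k\|_{L^\nu}\lesssim\delta^k\|\nabla^kg\|_{L^\nu}$ for all $\nu\in[1,\infty]$, and $\|G\|_{L^b}\lesssim\|g\|_{L^b}$. We claim that for $|h|\le\delta$,
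\begin{align}\label{pt}
|\Delta_h^m\N(g)|\lesssim\sum_{k=1}^mG^p(A_k/G)^{m/k}.
\end{align}
If $|g(x)|\le2m\sum_{k\ge1}A_k(x)$, then $G(x)\lesssim\max_{k\ge1}A_k(x)$, and the trivial bound $CG^p$ suffices. Otherwise $|g|$ is comparable to $G(x)$ on the ball $\{|y-x|\le m\delta\}$. Then the chain rule and \eqref{N} bound the left-hand side by a sum of terms $CG^p\prod_i(A_{k_i}/G)$ with $k_i\ge1$ and $\sum_ik_i=m$. Each such product is at most $\max_{k\ge1}(A_k/G)^{m/k}$. This proves \eqref{pt}.

\textbf{Step 3: the terms with $k\ge2$.} Put $\theta_k=\max\{1,\sigma_1/k\}$. Then $\theta_k\le m/k$, and $\theta_k\le p$ because $\sigma_1<p+1<2p$. So the $k$-th term is at most $G^{p-\theta_k}A_k^{\theta_k}$.

If $k\ge\sigma_1$, then $\theta_k=1$, and Bernstein's inequality gives $\|A_k\|_{L^\beta}\lesssim\delta^{\sigma_1}\|g\|_{B^{\sigma_1}_{\beta,1}}$. If $k<\sigma_1$, define $\beta_k$ by $\frac{\theta_k}{\beta_k}=\frac1\beta+\frac{\theta_k-1}b$. The Gagliardo--Nirenberg inequality gives
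\[
\|A_k\|_{L^{\beta_k}}^{\theta_k}\lesssim\delta^{\sigma_1}\|g\|_{L^b}^{\theta_k-1}\|g\|_{B^{\sigma_1}_{\beta,1}} .
\]
In both cases, H\"older's inequality bounds $\|G^{p-\theta_k}A_k^{\theta_k}\|_{L^\gamma}$ by the right-hand side of \eqref{band}.

\textbf{Step 4: the term with $k=1$.} We may assume $g\not\equiv0$. Since $g$ is real-analytic, $g\ne0$ almost everywhere. We have $A_1\lesssim\delta|\nabla g|+A_2$, $G\ge|g|$ and $\sigma_1\ge\theta_2$. Hence
\[
G^p(A_1/G)^m\le G^p(A_1/G)^{\sigma_1}\lesssim\delta^{\sigma_1}|g|^{p-\sigma_1}|\nabla g|^{\sigma_1}+G^{p-\theta_2}A_2^{\theta_2}.
\]
The last term was estimated in Step 3. For the other one, we apply Lemma \ref{gla} with $\nu=p\gamma$ and $\theta=\sigma_1/p\in(1,1+\frac1\nu)$. We obtain
\[
\big\||g|^{p-\sigma_1}|\nabla g|^{\sigma_1}\big\|_{L^\gamma}\lesssim\|g\|^p_{B^\theta_{\nu,\nu}}\lesssim\|g\|_{L^b}^{p-1}\|g\|_{B^{\sigma_1}_{\beta,1}} .
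\]
In the last step we used $\|P_ig\|_{L^\nu}^p\lesssim\|g\|_{L^b}^{p-1}\|P_ig\|_{L^\beta}$ and $\ell^1\subset\ell^\gamma$. This proves \eqref{band}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} G. Bourdaud, Y. Meyer, \emph{Fonctions qui op\`erent sur les espaces de Sobolev}, J. Funct. Anal. \textbf{97} (1991), 351--360.

\bibitem{CR} W. Chen, M. Reissig, \emph{On the critical exponent and sharp lifespan estimates for semilinear damped wave equations with data from Sobolev spaces of negative order}, J. Evol. Equ. \textbf{23} (2023).

\bibitem{DA} M. D'Abbicco, \emph{Semilinear damped wave equations with data from Sobolev spaces of negative order: the critical case in Euclidean setting and in the Heisenberg space}, arXiv:2408.11756.

\bibitem{Fo} D. Foschi, \emph{Inhomogeneous Strichartz estimates}, J. Hyperbolic Differ. Equ. \textbf{2} (2005), 1--24.

\bibitem{Gl} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

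\bibitem{HKN} N. Hayashi, E. I. Kaikina, P. I. Naumkin, \emph{Damped wave equation with super critical nonlinearities}, Differential Integral Equations \textbf{17} (2004), 637--652.

\bibitem{IIOW} M. Ikeda, T. Inui, M. Okamoto, Y. Wakasugi, \emph{$L^p$-$L^q$ estimates for the damped wave equation and the critical exponent for the nonlinear problem with slowly decaying data}, Commun. Pure Appl. Anal. \textbf{18} (2019), 1967--2008; arXiv:1710.06538.

\bibitem{IIW} M. Ikeda, T. Inui, Y. Wakasugi, \emph{The Cauchy problem for the nonlinear damped wave equation with slowly decaying data}, NoDEA Nonlinear Differential Equations Appl. \textbf{24} (2017).

\bibitem{IIW2} M. Ikeda, T. Inui, Y. Wakasugi, \emph{Existence of solutions to the semilinear damped wave equation with non-$L^2$ slowly decaying data: polynomial nonlinearity case}, arXiv:2505.10768.

\bibitem{IO} R. Ikehata, M. Ohta, \emph{Critical exponents for semilinear dissipative wave equations in $\R^N$}, J. Math. Anal. Appl. \textbf{269} (2002), 87--97.

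\bibitem{In} T. Inui, \emph{The Strichartz estimates for the damped wave equation and the behavior of solutions for the energy critical nonlinear equation}, NoDEA Nonlinear Differential Equations Appl. \textbf{26} (2019).

\bibitem{KT} M. Keel, T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{LS} H. Lindblad, C. D. Sogge, \emph{On existence and scattering with minimal regularity for semilinear wave equations}, J. Funct. Anal. \textbf{130} (1995), 357--426.

\bibitem{Ma} A. Matsumura, \emph{On the asymptotic behavior of solutions of semi-linear wave equations}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 169--189.

\bibitem{NO} M. Nakao, K. Ono, \emph{Existence of global solutions to the Cauchy problem for the semilinear dissipative wave equations}, Math. Z. \textbf{214} (1993), 325--342.

\bibitem{NN} T. Narazaki, K. Nishihara, \emph{Asymptotic behavior of solutions for the damped wave equation with slowly decaying data}, J. Math. Anal. Appl. \textbf{338} (2008), 803--819.

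\bibitem{Os} P. Oswald, \emph{On the boundedness of the mapping $f\to|f|$ in Besov spaces}, Comment. Math. Univ. Carolin. \textbf{33} (1992), 57--66.

\bibitem{PT} B. Pineau, M. A. Taylor, \emph{On the optimal Sobolev threshold for evolution equations with rough nonlinearities}, arXiv:2505.14966.

\bibitem{RS} T. Runst, W. Sickel, \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}, de Gruyter, Berlin, 1996.

\bibitem{Se} R. T. Seeley, \emph{Extension of $C^\infty$ functions defined in a half space}, Proc. Amer. Math. Soc. \textbf{15} (1964), 625--626.

\bibitem{SW} K. Shao, C. Wang, \emph{Global solutions with small initial data to semilinear wave equations with energy supercritical powers}, arXiv:2211.01594.

\bibitem{TY} G. Todorova, B. Yordanov, \emph{Critical exponent for a nonlinear wave equation with damping}, J. Differential Equations \textbf{174} (2001), 464--489.

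\bibitem{We} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

\bibitem{Zh} Q. S. Zhang, \emph{A blow-up result for a nonlinear wave equation with damping: the critical case}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001), 109--114.

\end{thebibliography}

\end{document}
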